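\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Self-Dual Resolvends and Realizable Classes]{Self-Dual Resolvends and the Realizable Classes of the Square Root of the Inverse Different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $G$ a finite abelian group of odd order. Tsang proved that the classes in $\Cl(\cO_KG)$ of the square roots of the inverse differents of tame $G$-Galois $K$-algebras form a subgroup, and that each of them comes from a field unramified at any given finite set of primes. We give a short proof, which moves the ramification one prime at a time by multiplying by an explicit element of the group algebra. With one further local computation, the same argument shows that weakly ramified algebras produce no other classes.
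\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

Let $K$ be a number field with absolute Galois group $\Omega_K$, and let $G$ be a finite abelian group of odd order. Up to isomorphism, the $G$-Galois $K$-algebras are the algebras $K_h$ attached to the elements $h\in\Hom(\Omega_K,G)$. Since $|G|$ is odd, the inverse different of $K_h/K$ has a square root $A_h$. Erez \cite[Theorem 1]{E} showed that $A_h$ is locally free of rank one over $\cO_KG$ when $h$ is \emph{weakly ramified}, that is, when its second ramification groups vanish. The isomorphism classes of such modules form the group $\Cl(\cO_KG)$ under tensor product, and we put
\begin{align*}
\cA(\cO_KG)&:=\{\cl(A_h): h\text{ is weakly ramified}\};\\
\cA^t(\cO_KG)&:=\{\cl(A_h): h\text{ is tame}\}.
\end{align*}

For rings of integers of tame algebras, Brinkhuis \cite{B} proved that the class is multiplicative on homomorphisms with disjoint ramification, and McCulloh \cite{M} proved that the classes which occur form a group. Our first aim is a simple proof of the following analogue, due to Tsang \cite[Theorem 1.3]{T1}.

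\begin{thm}\label{thm:main}
Let $K$ be a number field and $G$ a finite abelian group of odd order.
\begin{enumerate}[(a)]
\item $\cA^t(\cO_KG)$ is a subgroup of $\Cl(\cO_KG)$.
\item For every $c\in\cA^t(\cO_KG)$ and every finite set $T$ of primes of $K$, there is a tame $h$, unramified at all primes in $T$, such that $K_h$ is a field and $\cl(A_h)=c$.
\end{enumerate}
\end{thm}

The proof in \cite{T1} follows \cite{M}. It classifies the reduced resolvends of local generators, describes $\cA^t(\cO_KG)$ by id\`eles and a Stickelberger transpose, and then applies two approximation theorems from \cite{M}. A second route to (a), given in \cite[Section 1.1]{T3}, applies an Adams operation to McCulloh's theorem and so rests on the same theory.

We use none of these steps, because one does not need to describe the classes in order to move the ramification. We observe that $A_{hk}=A_hA_k$ as soon as, at each prime, one of the \emph{three} homomorphisms $h,k,hk$ is unramified. We then write down a $k$, together with a free generator of $A_k$, which cancels the ramification of $h$ at one prime and is ramified at only one other. Apart from basic ramification theory and the theorem of Erez, the only input is Dirichlet's theorem on primes in ray classes.

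Several ingredients are not new. The use of resolvends and of auxiliary primes in ray classes comes from \cite{M}. The element $\rho_s(y)$ of Section~\ref{s:3} is the resolvend of the local generator in \cite[Proposition 8.4]{T1}, and its norm represents a value of Tsang's Stickelberger transpose. Lemma~\ref{lem:dual}(b) is a form of \cite[Corollary 2.9]{T1}, and Proposition~\ref{prop:product} extends \cite[Theorem 1.2]{T1}. Everything that we need about them is proved below.

The method also removes wild ramification, and gives:

\begin{thm}\label{thm:wild}
For $K$ and $G$ as above, we have $\cA(\cO_KG)=\cA^t(\cO_KG)$.
\end{thm}

Tsang showed that $\cl(A_h)\in\cA^t(\cO_KG)$ if every wild prime of $h$ is unramified over $\mathbb{Q}$ and has prime ramification index in $K_h/K$ \cite[Theorem 1.4]{T1}. She also showed that the two sets agree after extension of scalars to the maximal order, first under the former hypothesis \cite[Theorem 1.5]{T1} and then without it \cite{T2}. Theorem~\ref{thm:wild} contains these results and answers the question raised in the introduction of \cite{T2}. As far as we know, it is new.

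In a tame Galois extension of odd degree, the square root of the inverse different is free over the integral group ring \cite[Theorem 3]{E}. Hence, the two theorems imply:

\begin{cor}
If $L/K$ is a weakly ramified abelian extension of number fields of odd degree, then the square root of its inverse different is free over $\mathbb{Z}[\mathrm{Gal}(L/K)]$.
\end{cor}

This is the abelian case of Vinatier's conjecture as stated in \cite[Section 1]{ABCK}. See \cite{PV} for an earlier result, which allows nonabelian groups but restricts the wild primes.

The paper is arranged as follows. We prove the product rule in Section~\ref{s:2}, construct the auxiliary homomorphisms in Section~\ref{s:3}, and deduce Theorem~\ref{thm:main} in Section~\ref{s:4}. Sections~\ref{s:5} and~\ref{s:6} are needed only for Theorem~\ref{thm:wild}.

\medskip
\noindent\textbf{Notation and Conventions.} We write $R:=\cO_KG$. For a field $F$, we write $F^c$ for an algebraic closure and $\Omega_F$ for $\mathrm{Gal}(F^c/F)$. Homomorphisms are continuous, primes are finite, and $\Omega_K$ acts on $K^cG$ through the coefficients.

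A \emph{place} $w$ is an extension to $K^c$ of the normalized additive valuation at a prime $v$ of $K$, and $I_w\subset\Omega_K$ is its inertia group. For $r=\sum_s r_ss\in K^cG$, put
\[
\overline{r}:=\sum_{s\in G}r_ss^{-1}\hspace{1cm}\text{and}\hspace{1cm}w(r):=\min_{s\in G}w(r_s).
\]
Then $w(\overline r)=w(r)$ and $w(rr')\geq w(r)+w(r')$. A \emph{$w$-unit} is an element $u\in(K^cG)^\times$ with $w(u)\geq0$ and $w(u^{-1})\geq0$. Multiplication by a $w$-unit preserves $w$.

\section{Products of Resolvends}\label{s:2}

Let $h\in\Hom(\Omega_K,G)$. The algebra $K_h$ consists of the maps $a:G\to K^c$ with $\omega a(s)=a(h(\omega)s)$ for all $\omega\in\Omega_K$, and $G$ acts on it by translation. It is a product of copies of the fixed field $K^h$ of $\ker(h)$, and it is a field exactly when $h$ is surjective. Sending $a$ to its \emph{resolvend} $\sum_s a(s)s^{-1}$, we identify the $KG$-module $K_h$ with
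\[
\{r\in K^cG:\omega r=r\,h(\omega)\text{ for all }\omega\in\Omega_K\}.
\]
From now on, all products are taken in $K^cG$. Thus $K_hK_k\subset K_{hk}$ and $\overline{K_h}=K_{h^{-1}}$.

Let $d_w(h)$ be half the valuation at $w$ of the different of $K^h/K$. By definition,
\[
A_h=\{r\in K_h:w(r)\geq-d_w(h)\text{ for all places }w\}.
\]
For $r\in K_h$, both $w(r)$ and $d_w(h)$ depend only on the prime below $w$. If $\Gamma_i$ are the ramification groups of $K^h/K$ at $w$ and $e=|\Gamma_0|=|h(I_w)|$, then Hilbert's formula \cite[Chapter IV, Proposition 4]{S} reads
\begin{equation}\label{eq:hilbert}
d_w(h)=\frac{1}{2e}\sum_{i\geq0}(|\Gamma_i|-1).
\end{equation}
This is $(e-1)/2e$ when $h$ is tame at $w$. Ramification groups are unchanged by unramified base change, so the orders $|\Gamma_i|$ depend only on the kernel of $h|_{I_w}$.

\begin{lem}\label{lem:dual}
Let $h\in\Hom(\Omega_K,G)$.
\begin{enumerate}[(a)]
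\item We have $\overline{A_h}=A_{h^{-1}}$ and $A_h\overline{A_h}\subset R$, with equality if $h$ is weakly ramified.
\item If $r\in A_h$ and $r\overline r=1$, then $A_h=Rr\simeq R$.
\end{enumerate}
\end{lem}
\begin{proof}
The first equality holds because $d_w(h^{-1})=d_w(h)$. The trace form of $K_h/K$ sends $(a,b)$ to the coefficient of $1$ in $a\overline b$. Being the square root of the inverse different, $A_h$ is its own dual for this form. Since $A_h$ is $G$-stable, it follows that $A_h\overline{A_h}\subset R$ and that every $R$-linear map $A_h\to R$ is multiplication by an element of $\overline{A_h}$. If $h$ is weakly ramified, then $A_h$ is locally free of rank one, so the images of these maps generate $R$. This proves (a). For (b), write $a\in A_h$ as $(a\overline r)r$ and note that $a\overline r\in R$.
\end{proof}

\begin{prop}\label{prop:product}
Let $h$ and $k$ be weakly ramified. Suppose that at each prime, at least one of $h,k,hk$ is unramified. Then $hk$ is weakly ramified, and
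\[
A_{hk}=A_hA_k,\hspace{1cm}\cl(A_{hk})=\cl(A_h)\cl(A_k).
\]
\end{prop}
\begin{proof}
Put $(h_1,h_2,h_3):=(h,k,(hk)^{-1})$. On each $I_w$, one of the $h_i$ is trivial and the other two are mutually inverse. In particular, all three are weakly ramified.

We claim that $M:=A_{h_1}A_{h_2}A_{h_3}\subset KG$ lies in $R$. Let $a_i\in A_{h_i}$ and let $v$ be a prime. By symmetry, we may assume that $h_1$ is unramified at $v$. For $w$ above $v$, we then have
\[
w(a_1a_2)\geq-d_w(h_2)=-d_w(h_3).
\]
So $ta_1a_2\in A_{h_3^{-1}}$ for some $t\in\cO_K$ prime to $v$, and $ta_1a_2a_3\in R$ by Lemma~\ref{lem:dual}(a). Thus $a_1a_2a_3$ is integral at every $v$, as claimed.

The same lemma now gives $R=M\overline M\subset M$, so $M=R$. Multiplying by $\overline{A_{h_3}}=A_{hk}$ yields $A_hA_k=A_{hk}$. Finally, the surjection $A_h\otimes_RA_k\to A_{hk}$ is an isomorphism because both sides are locally free of rank one.
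\end{proof}

\section{Construction of Self-Dual Resolvends}\label{s:3}

Let $s\in G$ have order $n$, let $\zeta\in K^c$ be a primitive $n$-th root of unity, and put $F:=K(\zeta)$. The elements $\varepsilon_j:=\frac1n\sum_{i=0}^{n-1}\zeta^{-ij}s^i$, for integers $j$ with $|j|<n/2$, are orthogonal idempotents with sum $1$. They satisfy $s\varepsilon_j=\zeta^j\varepsilon_j$ and $\overline{\varepsilon_j}=\varepsilon_{-j}$. Hence
\[
\rho=\rho_s:(K^c)^\times\longrightarrow(K^cG)^\times;\hspace{1em}\rho(y):=\sum_{|j|<n/2}y^j\varepsilon_j
\]
is an $\Omega_F$-equivariant homomorphism with $\rho(\zeta)=s$ and $\rho(y)\overline{\rho(y)}=1$.

\begin{lem}\label{lem:unit}
Let $w$ be a place.
\begin{enumerate}[(a)]
\item If $w(y)=0$ and $w(y^n-1)\geq nw(n)$, then $\rho(y)$ is a $w$-unit.
\item If $u$ is a $w$-unit and $\sigma\in I_w$ satisfies $\sigma u\in uG$, then $\sigma u=u$.
\end{enumerate}
\end{lem}
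\begin{proof}
Since $y^n-1=\prod_i(y-\zeta^i)$, some $y_1=\zeta^{-i}y$ satisfies $w(y_1-1)\geq w(n)$. Then $\rho(y)=s^i(1+\sum_j(y_1^j-1)\varepsilon_j)$ is integral at $w$, and so is its inverse $\overline{\rho(y)}$. This proves (a). For (b), if $\sigma u=ug$, then $w(g-1)=w(\sigma u-u)>0$, which forces $g=1$.
\end{proof}

Now, let $x\in F^\times$ and $y^n=x$. Choose a set $\Sigma$ of representatives of $\Omega_K/\Omega_F$ containing $1$, and form the norm
\begin{equation}\label{eq:r}
r:=\prod_{\tau\in\Sigma}\tau\rho(y).
\end{equation}
For $\omega\in\Omega_F$, we have $\omega\rho(y)=\rho(y)\rho(\omega y/y)\in\rho(y)\langle s\rangle$. Since $\Omega_K$ permutes the cosets $\tau\Omega_F$, it follows that $k(\omega):=r^{-1}\omega r$ lies in $\langle s\rangle$ for every $\omega\in\Omega_K$. Thus
\[
k\in\Hom(\Omega_K,\langle s\rangle),\hspace{1cm}r\in K_k,\hspace{1cm}r\overline r=1.
\]

\begin{definition}
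We call $x$ \emph{good} at a prime $\fp$ of $F$ if, locally at $\fp$, it is a unit congruent to $1$ modulo $n^n$. The congruence is automatic when $\fp\nmid n$.
\end{definition}

\begin{lem}\label{lem:local}
Let $w$ be a place, and let $\fp$ and $v$ be the primes of $F$ and $K$ below it. Assume that $x$ is good at the primes above $v$ other than $\fp$.
\begin{enumerate}[(a)]
\item If $x$ is also good at $\fp$, then $r$ is a $w$-unit and $k$ is unramified at $v$.
\item If $v\nmid n$ splits completely in $F$ and $w(x)=\pm1$, then $k(\sigma)=\rho(\sigma y/y)$ for $\sigma\in I_w$. Moreover, $k(I_w)=\langle s\rangle$, $k$ is tame at $v$, and $w(r)\geq-d_w(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:unit}(a), the factor $\tau\rho(y)$ is a $w$-unit whenever $x$ is good at the prime below $w\circ\tau$. Together with Lemma~\ref{lem:unit}(b), this proves (a).

In (b), only $\tau=1$ gives the prime $\fp$, so $r=u\rho(y)$ for a $w$-unit $u$. As $I_w\subset\Omega_F$, Lemma~\ref{lem:unit}(b) shows that $I_w$ fixes $u$, which gives the formula for $k(\sigma)$. Since $w(y)=\pm1/n$, the extension $F(y)/F$ is totally ramified of degree $n$ at $\fp$. So $k(I_w)=\langle s\rangle$, whose order is prime to $v$. Finally,
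\[
w(r)=w(\rho(y))\geq\min_{|j|<n/2}jw(y)=-\frac{n-1}{2n}=-d_w(k).\qedhere
\]
\end{proof}

To choose $x$, we use Dirichlet's theorem \cite[Chapter VII, Theorem 13.2]{N} in the following form. If $\mathfrak a$ is an ideal of $\cO_F$ prime to $n$, then there are infinitely many primes $\fq$ of $F$, of degree one and unramified over $K$, such that
\begin{equation}\label{eq:dirichlet}
\fq=x\mathfrak a\hspace{1em}\text{for some $x\in F^\times$ which is good at all primes dividing $n$}.
\end{equation}
Indeed, the primes in the ray class of $\mathfrak a$ modulo $n^n$ have positive density, while those of higher degree have density zero. As $F/K$ is Galois, the prime of $K$ below such a $\fq$ splits completely in $F$.

\begin{prop}\label{prop:move}
Let $T$ be a finite set of primes of $K$.
\begin{enumerate}[(a)]
\item Given $s\in G$, there is a tame $k$ with $A_k\simeq R$, unramified outside one prime $v'\notin T$, whose inertia group at $v'$ is $\langle s\rangle$.
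\item Given $h$ which is tame at a prime $v$, there is a tame $k$ with $A_k\simeq R$, unramified outside $v$ and one prime $v'\notin T$, such that $hk$ is unramified at $v$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), take $\mathfrak a=\cO_F$ in (\ref{eq:dirichlet}), with $\fq$ above a prime $v'\notin T$ not dividing $n$. Lemma~\ref{lem:local} shows that $k$ has the stated ramification and that $r\in A_k$. So $A_k=Rr$ by Lemma~\ref{lem:dual}(b).

For (b), fix $w$ above $v$, and let $\sigma\in I_w$ be a topological generator of the tame quotient of $I_w$. Put $s:=h(\sigma)$. Its order $n$ is prime to $v$. In the tame quotient, Frobenius conjugates $\sigma$ to $\sigma^{Nv}$, where $Nv=|\cO_K/v|$. Since $G$ is abelian, $n$ divides $Nv-1$, so $v$ splits completely in $F$. Choose $\pi\in K$ with $w(\pi)=1$, and define $\rho$ using the primitive root of unity $\zeta:=\sigma(\pi^{1/n})/\pi^{1/n}$.

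Now take $\mathfrak a$ in (\ref{eq:dirichlet}) to be the prime of $F$ below $w$, with $\fq$ above a prime $v'\notin T\cup\{v\}$ not dividing $n$. As in (a), the homomorphism $k$ is tame and unramified outside $\{v,v'\}$, and $A_k=Rr$. Since $w(x\pi)=0$, the $n$-th root $y\pi^{1/n}$ of $x\pi$ is fixed by $I_w$. Thus $k(\sigma)=\rho(\zeta^{-1})=s^{-1}$, and $hk$ is trivial on $I_w$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:4}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $c=\cl(A_h)$ with $h$ tame. Suppose that $h$ ramifies at some $v\in T$. Take $k$ as in Proposition~\ref{prop:move}(b), with $v'$ outside $T$ and unramified for $h$. Then $hk$ is unramified at $v$, $h$ is unramified at $v'$, and $k$ is unramified everywhere else. So $\cl(A_{hk})=c$ by Proposition~\ref{prop:product}. The tame homomorphism $hk$ ramifies at fewer primes of $T$ than $h$ does. Repeating this, we may assume that $h$ is unramified at all primes in $T$.

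Next, for each $s\in G$ in turn, multiply $h$ by a $k$ from Proposition~\ref{prop:move}(a), again with $v'$ outside $T$ and unramified for the current $h$. This preserves the class by Proposition~\ref{prop:product}, creates the inertia group $\langle s\rangle$ at $v'$, and changes no other inertia group. The resulting homomorphism is surjective, so its algebra is a field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The trivial homomorphism gives the trivial class, and Proposition~\ref{prop:product} with $k=h^{-1}$ gives inverses. Given tame $h$ and $k$, part (b) lets us change $k$, without changing $\cl(A_k)$, so that it is unramified wherever $h$ ramifies. Then $hk$ is tame and $\cl(A_h)\cl(A_k)=\cl(A_{hk})$.
\end{proof}

\section{Construction of Local Wild Resolvends}\label{s:5}

Let $w$ be a place above a prime $v$ of odd residue characteristic $p$. Put $E:=K_v$ and embed $K^c$ in $E^c$ by means of $w$, so that $I_w\subset\Omega_E\subset\Omega_K$. Fix a primitive $p$-th root of unity $\zeta$ and a set $\Sigma_0$ of representatives of $\Omega_E/\Omega_{E(\zeta)}$ containing $1$. The definition of $\rho_s$ and the proof of Lemma~\ref{lem:unit} remain valid over $E^c$. In this section, we prove:

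\begin{prop}\label{prop:wild}
Let $h\in\Hom(\Omega_E,G)$ be wildly and weakly ramified. Then $d_w(h)=1-1/|h(I_w)|$. Moreover, there are finitely many $s_i\in G$ of order $p$ and $\eta_i\in E^c$, with each $\eta_i^p$ a unit of $E(\zeta)$, such that
\[
r_0:=\prod_i\prod_{\tau\in\Sigma_0}\tau\rho_{s_i}(\eta_i)
\]
satisfies $w(r_0)>-1$ and $\sigma r_0=r_0h(\sigma)$ for all $\sigma\in I_w$.
\end{prop}

The model is Pickett's construction \cite{P} of self-dual generators in degree $p$ from Dwork's exponential (see also \cite{PT}). The coordinates below are in the spirit of Raynaud \cite{R}, and the carrying of digits is familiar from Stickelberger's congruence for Gauss sums.

Let $\F_q$ be the residue field of $E$, with $q=p^m$. Let $W\subset\cO_E$ be its ring of Witt vectors and $[\alpha]\in W$ the Teichm\"uller lift of $\alpha\in\F_q$. Write $\mathfrak m$ for the maximal ideal of $\cO_{E^c}$ and $\Phi$ for the group of continuous homomorphisms $W\to1+\mathfrak m$. If $b_1,\dots,b_m$ is a $\mathbb Z_p$-basis of $W$, then $\phi\in\Phi$ is freely determined by the values $X_j:=\phi(b_j)-1\in\mathfrak m$, and each $\phi(b)$ is given by a power series in $\mathbb Z_p[[X_1,\dots,X_m]]$. For $i\in\mathbb Z/m\mathbb Z$, define
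\[
z_i=z_i(\phi):=\frac1{q-1}\sum_{\alpha\in\F_q^\times}[\alpha]^{-p^i}\phi([\alpha]),
\hspace{1cm}S(\phi):=\sum_{\alpha\in\F_q}\phi([\alpha]).
\]
Note that
\begin{equation}\label{eq:weight}
\text{replacing $\phi(b)$ by $\phi([\beta]b)$, for $\beta\in\F_q^\times$, multiplies $z_i$ by $[\beta]^{p^i}$.}
\end{equation}

\begin{lem}\label{lem:coord}
The $z_i$ have no constant terms and $W[[X_1,\dots,X_m]]=W[[z_0,\dots,z_{m-1}]]$. Thus they identify $\Phi$ with $\mathfrak m^m$. In this ring, we have:
\begin{enumerate}[(a)]
\item $\phi([\alpha])=1+\sum_i[\alpha]^{p^i}z_i+(\text{terms of degree}\geq2)$.
\item $z_i(\phi^p)=z_{i-1}^p+pz_i+p\cdot(\text{terms of degree}\geq p)$.
\item $S(\phi)-q$ involves only nonconstant monomials $\prod_iz_i^{a_i}$ with $q-1\mid\sum_ia_ip^i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M_{ij}$ be the $i$-th Frobenius conjugate of the $j$-th element of the basis dual to $(b_j)$ under the trace. The matrix $(M_{ij})$ is invertible over $W$, and the $j$-th coordinate of $[\alpha]$ is $\sum_iM_{ij}[\alpha]^{p^i}$. By orthogonality of the characters of $\F_q^\times$, the series $z_i$ begins with $\sum_jM_{ij}X_j$. This gives (a) and, by the formal inverse function theorem, the first claims.

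The definition of $z_i$ shows that $z_i(\phi^p)\equiv z_{i-1}^p\pmod p$. The linear part of $z_i(\phi^p)$ is $pz_i$, and (\ref{eq:weight}) with $\beta\in\F_p^\times$ shows that all its terms have degree $\equiv1\pmod{p-1}$. This proves (b). Part (c) holds because $S$ is invariant under the substitutions (\ref{eq:weight}).
\end{proof}

Put $\lambda:=w(\zeta-1)=w(p)/(p-1)$ and $\gamma:=\sum_{c\in\F_p^\times}[c]^{-1}\zeta^c$. Since $\gamma\equiv1-\zeta$ modulo $(\zeta-1)^2$, we have $w(\gamma)=\lambda$. Let $\pi$ be a uniformizer of $E$, and define $\psi\in\Phi$ by
\[
z_0(\psi)=\gamma^p/\pi,\hspace{1cm}z_i(\psi)=0\hspace{1em}\text{for }0<i<m.
\]
If $\omega\in\Omega_E$ and $\omega\zeta=\zeta^c$, then $\omega\gamma=[c]\gamma$. Comparing coordinates by (\ref{eq:weight}), we obtain
\begin{equation}\label{eq:psi}
\omega\psi(b)=\psi([c]b)\hspace{1cm}\text{for all }b\in W.
\end{equation}
In particular, $\psi$ takes values in $E(\zeta)$.

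\begin{lem}\label{lem:estimate}
If $\phi^p=\psi$, then $w(\phi([\alpha])-1)=\lambda-1/p$ for all $\alpha\neq0$, and
\[
w(S(\phi)/q)\geq-1+1/q.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:coord}(a), the product $\prod_i(\phi([\alpha])-\zeta^i)=\psi([\alpha])-1$ has valuation $p\lambda-1$. So one factor has valuation less than $\lambda$, and then all $p$ factors have the same valuation. This proves the first claim, and hence $w(z_i)\geq\lambda-1/p>0$ for all $i$.

For $0\leq i<m$, put $\lambda_i:=\lambda-p^i/q$. We show that $w(z_i)\geq\lambda_i$ by descending induction, the case $i=m-1$ being known. If this holds for some $i>0$, then $z_i(\psi)=0$ and Lemma~\ref{lem:coord}(b) give
\[
pw(z_{i-1})\geq\min\{w(p)+\lambda_i,\ w(p)+p\lambda-1\}=w(p)+\lambda_i=p\lambda_{i-1}.
\]

A monomial in Lemma~\ref{lem:coord}(c) therefore has valuation at least $\sum_ia_i\lambda_i$. If some $a_i\geq p$, lower $a_i$ by $p$ and raise $a_{i+1}$ by $1$, reading indices modulo $m$. This preserves the divisibility condition and keeps the monomial nonconstant. It also lowers the sum, because $p\lambda_i-\lambda_{i+1}$ equals $w(p)$ or $w(p)-1+1/q$. The process ends with all $a_i\leq p-1$, and then divisibility forces all $a_i=p-1$. So every such monomial has valuation at least $(p-1)\sum_i\lambda_i=w(q)-1+1/q$.
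\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}]
Let $P=\{g_\beta:\beta\in\F_q\}$ be a multiplicative copy of the additive group of $\F_q$. Its characters are $\chi_\alpha(g_\beta):=\zeta^{\Tr(\alpha\beta)}$, where $\Tr$ is the trace to $\F_p$. Define a homomorphism
\[
\Phi\longrightarrow(E^cP)^\times;\hspace{1em}\phi\mapsto r_\phi,\hspace{1cm}\text{where }\chi_\alpha(r_\phi)=\phi([\alpha])\text{ for all }\alpha.
\]
It maps the $p$-torsion of $\Phi$ onto $P$, and the coefficient of $1$ in $r_\phi$ is $S(\phi)/q$.

Fix $\phi$ with $\phi^p=\psi$. As this $p$-th root varies, $r_\phi$ runs through a coset of $P$. So Lemma~\ref{lem:estimate} bounds all of its coefficients, that is, $w(r_\phi)\geq-1+1/q$. If $\omega\in\Omega_E$ and $\omega\zeta=\zeta^c$, then $\omega r_\phi=r_{\phi'}$ with $\phi'(b)=\omega\phi(b/[c])$. By (\ref{eq:psi}), this is another $p$-th root of $\psi$. Hence $\omega r_\phi=r_\phi k_0(\omega)$ for some $k_0\in\Hom(\Omega_E,P)$.

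First, we claim that $k_0(I_w)=P$ and that $k_0$ is weakly ramified. If some $\chi_\alpha\neq1$ were trivial on $k_0(I_w)$, then $\phi([\alpha])=\chi_\alpha(r_\phi)$ would lie in an unramified extension of $E(\zeta)$. This is impossible because $\lambda-1/p\notin\frac1{p-1}\mathbb Z$. So $k_0$ cuts out a totally ramified extension of degree $q$. The coefficients of $r_\phi$ are the conjugates of an element $a$ of this extension, whose trace is $\chi_0(r_\phi)=1$. Thus $a/\pi$ is not in the inverse different, which means that
\[
2d_w(k_0)<1-w(a)\leq2-1/q.
\]
Since $|\Gamma_0|=|\Gamma_1|=q$, formula (\ref{eq:hilbert}) forces $\Gamma_2=1$.

Next, we compare $h$ with $k_0$. In an abelian extension of $E$, the jumps in the upper numbering are integers, and the reciprocity map sends the $i$-th unit group onto the $i$-th upper ramification group \cite[Chapter IV, \S3 and Chapter XV, \S2]{S}. For a wildly and weakly ramified extension, the last jump is $1/[\Gamma_0:\Gamma_1]$. So $\Gamma_0=\Gamma_1$, and (\ref{eq:hilbert}) gives the value of $d_w(h)$. It also follows that $h|_{I_w}$ and $k_0|_{I_w}$ both factor through $\cO_E^\times/[\F_q^\times](1+\pi^2\cO_E)$. This group has order $q$, so $k_0$ identifies it with $P$. Therefore $h=\theta\circ k_0$ on $I_w$ for some $\theta\in\Hom(P,G)$.

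Finally, we write $r_\phi$ as a norm. Let $\nu(\beta)$ be the integer of absolute value less than $p/2$ which represents $\Tr(\beta)$, so that $\chi_\alpha(\rho_{g_\beta}(y))=y^{\nu(\alpha\beta)}$. The element $B:=\sum_{\beta\neq0}\nu(\beta)[\beta]^{-1}$ of $W$ is a unit, since it reduces to $\sum_{\beta\neq0}\sum_{i=0}^{m-1}\beta^{p^i-1}=-1$. Moreover, $\sum_{\beta\neq0}\nu(\alpha\beta)[\beta]^{-1}=[\alpha]B$ for all $\alpha$. Put $d:=|\Sigma_0|$, which is prime to $p$, and
\[
\phi_1(b):=\phi(b/d),\hspace{1cm}\eta_\beta:=\phi_1\big([\beta]^{-1}B^{-1}\big).
\]
Each $\eta_\beta^p$ is a value of $\psi$, hence a unit of $E(\zeta)$. Applying the $\chi_\alpha$ shows that $r_{\phi_1}=\prod_{\beta\neq0}\rho_{g_\beta}(\eta_\beta)$. As for $\phi$, equation (\ref{eq:psi}) gives $\tau r_{\phi_1}\in r_{\phi_1}P$ for $\tau\in\Omega_E$. Hence
\[
\prod_{\beta\neq0}\prod_{\tau\in\Sigma_0}\tau\rho_{g_\beta}(\eta_\beta)\in r_{\phi_1}^dP=r_\phi P.
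\]
Let $r_0$ be the image of this product under $\theta:E^cP\to E^cG$. Then $w(r_0)>-1$ and $\sigma r_0=r_0h(\sigma)$ for $\sigma\in I_w$. It has the required form, because $\theta(\rho_g(y))$ equals $\rho_{\theta(g)}(y)$ if $\theta(g)\neq1$, and equals $1$ otherwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:wild}}\label{s:6}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $h$ be weakly ramified and wild at a prime $v$. The residue characteristic $p$ of $v$ divides $|G|$, so it is odd. Fix $w$ above $v$, and let $s_i,\eta_i,r_0$ be given by Proposition~\ref{prop:wild}. Let $\fp$ be the prime of $F=K(\zeta)$ below $w$.

For each $i$, the Chinese remainder theorem gives an element of $\cO_F$ which, modulo $p^p$, is congruent to $\eta_i^p$ at $\fp$ and to $1$ at the other primes above $p$. Applying (\ref{eq:dirichlet}) to the ideal it generates, we find $x_i$ which satisfies the same congruences and generates a prime ideal. We may assume that the primes $v_i$ of $K$ below these ideals are distinct, prime to $p$, completely split in $F$, and unramified for $h$.

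Choose $\Sigma\supset\Sigma_0$ and $y_i^p=x_i$. Let $r_i$ and $k_i$ be attached to $s_i$ and $y_i$ by (\ref{eq:r}), and put $r:=\prod_ir_i$ and $k:=\prod_ik_i$. Then $r\in K_k$ and $r\overline r=1$. By Lemma~\ref{lem:local}, the homomorphism $k$ is tame at the $v_i$ and unramified outside $v$ and the $v_i$, and $r$ satisfies the inequalities defining $A_k$ at all primes other than $v$.

For $\tau\in\Sigma\setminus\Sigma_0$, the place $w\circ\tau$ is not above $\fp$, so $\tau\rho_{s_i}(y_i)$ is a $w$-unit. For $\tau\in\Sigma_0$, the element $\tau\rho_{s_i}(y_i/\eta_i)$ is a $w$-unit by Lemma~\ref{lem:unit}(a). Hence $r/r_0$ is a $w$-unit, and Lemma~\ref{lem:unit}(b) shows that $k=h$ on $I_w$. In particular, $k$ is weakly ramified. If $e=|h(I_w)|$, then $w(r)=w(r_0)$ exceeds $-1$ and lies in $\frac1e\mathbb Z$, so $w(r)\geq-1+1/e=-d_w(k)$. Thus $r\in A_k$, and $A_k$ is free by Lemma~\ref{lem:dual}(b).

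Proposition~\ref{prop:product} now applies to $h$ and $k^{-1}$. It shows that $hk^{-1}$ is weakly ramified and that $\cl(A_{hk^{-1}})=\cl(A_h)$. Since $hk^{-1}$ has one wild prime fewer than $h$, the theorem follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCK} A. Agboola, D. Burns, L. Caputo, and Y. Kuang, \emph{On the square root of the inverse different}, arXiv:1803.09392.

\bibitem{B} J. Brinkhuis, \emph{Galois modules and embedding problems}, J. Reine Angew. Math. 346 (1984), 141--165.

\bibitem{E} B. Erez, \emph{The Galois structure of the square root of the inverse different}, Math. Z. 208 (1991), 239--255.

\bibitem{M} L. R. McCulloh, \emph{Galois module structure of abelian extensions}, J. Reine Angew. Math. 375/376 (1987), 259--306.

\bibitem{N} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{P} E. J. Pickett, \emph{Explicit construction of self-dual integral normal bases for the square-root of the inverse different}, J. Number Theory 129 (2009), 1773--1785.

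\bibitem{PT} E. J. Pickett and L. Thomas, \emph{Formal group exponentials and Galois modules in Lubin--Tate extensions}, arXiv:1201.4023.

\bibitem{PV} E. J. Pickett and S. Vinatier, \emph{Self-dual integral normal bases and Galois module structure}, arXiv:1007.0665.

\bibitem{R} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem{S} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{T1} C. Tsang, \emph{On the Galois module structure of the square root of the inverse different in abelian extensions}, J. Number Theory 160 (2016), 759--804; arXiv:1407.4175. Numbering refers to the version dated June 1, 2015.

\bibitem{T2} C. Tsang, \emph{Galois module structure of the square root of the inverse different over maximal orders}, arXiv:1607.07214.

\bibitem{T3} C. Tsang, \emph{On the self-duality of rings of integers in tame and abelian extensions}, arXiv:1703.03217.

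\end{thebibliography}

\end{document}
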